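\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[An energy proof of gradient estimates]{An energy proof of gradient
estimates for parabolic systems from composite materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimates of Dong and Xu for divergence
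form parabolic systems with coefficients of piecewise Dini mean oscillation and
interfaces that are $C^{1,\mathrm{Dini}}$ in space and $C^{\gamma_0}$ in time,
$\gamma_0>1/2$. The proof rests on the $L_2$ energy inequality. It uses no weak
type-$(1,1)$ estimate, no $L_p$ theory, and no a priori bound for the gradient.
One iteration gives the Lipschitz bound, the modulus of continuity of the
tangential derivatives and the normal flux, and the regularity in time. It
applies to all weak solutions with integrable gradient.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with interior gradient estimates for parabolic systems in a
medium made of finitely many phases. The interfaces move in time and may come
arbitrarily close to one another, and the estimates should stay bounded when
they do. Dong and Xu \cite{DX} obtained such estimates for coefficients of
piecewise Dini mean oscillation. Our purpose is to give an elementary and
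self-contained proof of their main theorem.

The Lipschitz regularity of solutions in a laminate, that is, a medium with flat
parallel layers, goes back to Chipot, Kinderlehrer, and Vergara-Caffarelli
\cite{CKV}. For $C^{1,\mu}$ interfaces and piecewise H\"older coefficients,
estimates independent of the distance between the interfaces were proved by Li
and Vogelius \cite{LV} for elliptic equations and by Li and Nirenberg \cite{LN}
for elliptic systems. Parabolic versions with fixed interfaces are in
\cite{FKNN,LL}, and parabolic laminates are treated in \cite{D}. In another
direction, Dong and Kim \cite{DK} used a weak type-$(1,1)$ estimate to prove
$C^1$ regularity when the $L_1$ mean oscillation of the coefficients satisfies
the Dini condition; see \cite{DEK} for parabolic equations. Their method was
carried over to composite materials in \cite{DX0} and \cite{DX}. For higher-order
systems, see \cite{DLX}.

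The difficulty is the following. In a cylinder of radius $r$, the leading
coefficient $A$ is within $\omega(r)$ of a laminate $\bar A$ in the $L_1$ mean,
where $\omega$ is a Dini function. The energy method sees the $L_2$ mean of
$A-\bar A$. This is only of order $\omega^{1/2}$, which need not be a Dini
function. The loss occurs at every curved interface, and even without interfaces
the $L_1$ condition is strictly weaker than the $L_2$ one
\cite[Appendix A]{DKL}. For this reason the proof in \cite{DX} combines the
$L_p$ theory for partially BMO coefficients, a Calder\'on--Zygmund
decomposition, and Campanato's method in $L_q$ with $q<1$. It gives an a priori
estimate for Lipschitz solutions, which is followed by an approximation argument.

We observe that the square root is harmless if it is used twice. Let $\ell$ be
the laminate analogue of an affine function, with slope $q$, and let $E$ be the
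$L_1$ distance from the solution $u$ to $\ell$ at unit scale. Caccioppoli's
inequality gives $\|Du-D\ell\|_{L_2}\lesssim E+\omega^{1/2}|q|$. Hence
\begin{equation}\label{idea}
\|(A-\bar A)Du\|_{L_1}
\le \|A-\bar A\|_{L_2}\|Du-D\ell\|_{L_2}+\|(A-\bar A)D\ell\|_{L_1}
\lesssim \omega^{1/2}E+\omega|q|.
\end{equation}
The slope is now multiplied by $\omega$ itself, the term $\omega^{1/2}E$ is
absorbed by the decay of $E$, and $\|Du\|_{L_\infty}$ does not appear. Since $E$
involves $u$ and not $Du$, the error \eqref{idea} enters through a strong $L_1$
estimate, which is the dual of the Lipschitz estimate for laminates. To our
knowledge this argument is new.

The other ingredients have predecessors. Approximating the solution scale by
scale is Caffarelli's method \cite{C}, and it was used with laminates in
\cite{LN}. The functions $\ell$ also appear in \cite[Section 5]{DX}, where they
are combined with a weak type estimate, after the gradient bound is known, to
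obtain regularity in time. The estimates for laminates are those of
\cite{CKV,LN,D}, and the comparison of nearby interfaces follows
\cite{LV,LN,DX0}. Kim and Shin \cite{KS} replaced coordinate systems depending
on the point by one continuous field of normals, in an $L_2$ treatment of the
elliptic H\"older case, and we borrow this idea. We remove lower-order terms by
adding a variable, in the spirit of Agmon \cite{Ag}. The use of duality for
$L_1$ data is due to Stampacchia \cite{S}, and its use for solutions of low
integrability comes from \cite{An,B}, as it does in \cite{DX}.

We take for granted only textbook facts: the energy inequality and solvability
in $\cH^1_2$, the Sobolev inequalities (see \cite{LSU} for these), Young's
convolution inequality, and Lebesgue's differentiation theorem. The letter $N$
stands for constants that may change at each occurrence and never depend on the
distance between the interfaces.

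The plan is as follows. Section \ref{sec2} contains the setting and the
statements. Section \ref{sec3} collects the notation, a geometric lemma, and the
energy estimates. The main result, Theorem \ref{thm1}, is proved in Section
\ref{sec4}, and its H\"older version is deduced in Section \ref{sec5}. We do not
discuss the weighted estimates or the transmission problems in
\cite[Sections 6 and 7]{DX}.

\section{Problem formulation and main results}\label{sec2}

\subsection{Problem formulation}
Let $\cD\subset\bR^d$, $d\ge2$, be a bounded domain and
$\cQ=(-T,0)\times\cD$. We write $z=(t,x)$, $x=(x',x^d)$, and
\[
Q_r(z)=(t-r^2,t)\times B_r(x),\qquad Q_r=Q_r(0),\qquad
|z|_p=\max\{|t|^{1/2},|x|\}.
\]
A \emph{cylinder} is a set of the form $Q_r(z)$. We study $\bR^n$-valued weak
solutions of
\begin{equation}\label{system}
-u_t+D_\alpha(A^{\alpha\beta}D_\beta u+B^\alpha u)+\hat B^\alpha D_\alpha u+Cu
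=\Div g+f\quad\text{in }\cQ.
\end{equation}
The coefficients are measurable and bounded by $\Lambda$, and
$A^{\alpha\beta}_{ij}\xi^i_\alpha\xi^j_\beta\ge\nu|\xi|^2$ for all
$\xi\in\bR^{n\times d}$, where $\nu>0$. As usual, $u\in\cH^1_p$ means that
$u,Du\in L_p$ and $u_t\in\Div L_p+L_p$.

The domain $\cQ$ is divided into subdomains $\cQ_1,\dots,\cQ_M$, and we describe
the interfaces by ordered graphs as in \cite[Section 2.1]{DX}. There is
$R_0\in(0,1]$ such that each cylinder in $\cQ$ of radius $R\le R_0$ can be moved
to $Q_R$, by a translation and a rotation in $x$, so that the interfaces in it
are given by
\[
x^d=h_j(t,x'),\qquad -R^2<t<0,\quad |x'|<R,\qquad h_1<\dots<h_l,\quad 0\le l<M.
\]
The graphs cut the cylinder into \emph{layers}. Each layer lies in one
subdomain, and adjacent layers lie in different ones. We assume that
\begin{equation}\label{graphs}
\begin{gathered}
|D_{x'}h_j|\le L,\qquad |h_j(t,x')-h_j(s,x')|\le L|t-s|^{\gamma_0},\\
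|D_{x'}h_j(t,x')-D_{x'}h_j(t,y')|\le\omega_0(|x'-y'|),
\end{gathered}
\end{equation}
where $\gamma_0\in(1/2,1]$ and $\omega_0$ is increasing with
$\int_0^1\omega_0(s)\,ds/s<\infty$. The geometry will enter through
\[
\omega_1(r)=\inf_{0<R\le1}\Big(\frac rR+\omega_0(R)\Big),\qquad
\hat\omega(r)=\omega_1(r)+r^{2\gamma_0-1}.
\]
The function $\omega_1$ is increasing and concave, and
$r\le\omega_1(r)\le\sqrt r+\omega_0(\sqrt r)$ for $r\le1$. In particular,
$\int_0^1\hat\omega(s)\,ds/s<\infty$.

We say that $A$ is of \emph{piecewise Dini mean oscillation} if
\[
\omega_A(r)=\sup_{Q_r(z)\subset\cQ}\ \inf_{\hat A}\fint_{Q_r(z)}|A-\hat A|
\qquad\text{satisfies}\qquad\int_0^1\omega_A(s)\,\frac{ds}s<\infty,
\]
where $\hat A$ runs over the functions that are constant in each $\cQ_j$. We do
not require $\omega_A$ to be monotone. The same definition applies to $B$ and
$g$. Given $\gamma\in(0,1)$, we set
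\[
\Phi[\omega](\rho)=\int_0^1\min\{1,(\rho/s)^\gamma\}\,\omega(s)\,\frac{ds}s .
\]
If $\int_0^1\omega(s)\,ds/s<\infty$, then $\Phi[\omega]$ is bounded and
increasing, and it tends to zero with $\rho$. Moreover,
\begin{equation}\label{Phi}
\Phi[\omega](\lambda\rho)\le\lambda^\gamma\Phi[\omega](\rho)\ \text{ if }\lambda\ge1,
\qquad
\Phi[\omega](\rho)\ge\min\{\rho,1\}^\gamma\ \text{ if }\omega(s)\ge s .
\end{equation}
Finally, let
$\cQ^\varepsilon=(-T+\varepsilon,0)\times
\{x\in\cD:\operatorname{dist}(x,\partial\cD)>\varepsilon\}$.

\subsection{Main results}
The first result is \cite[Theorem 2.1]{DX}. It includes the case $p=1$, which is
treated in \cite[Corollary 2.2]{DX}, and an additional estimate in time.

\begin{theorem}\label{thm1}
Let $\varepsilon,\gamma\in(0,1)$ and $p\in[1,\infty)$. Suppose that $A$, $B$,
and $g$ are of piecewise Dini mean oscillation, that $f,g\in L_\infty(\cQ)$, and
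that $u\in\cH^1_p(\cQ)$ solves \eqref{system}. Put
\begin{gather*}
K=\|u\|_{L_1(\cQ)}+\|f\|_{L_\infty(\cQ)}+\|g\|_{L_\infty(\cQ)}
+\int_0^1\omega_g(s)\,\frac{ds}s,\\
\Psi=\Phi[\omega_g]+K\,\Phi[\omega_A+\omega_B+\hat\omega].
\end{gather*}
\begin{enumerate}
\item[(i)] We have
$\|u\|_{C^{1/2,1}(\cQ^\varepsilon)}+\|Du\|_{L_\infty(\cQ^\varepsilon)}\le NK$.
For each $j$, the restriction of $Du$ to $\cQ_j$ extends continuously to
$\overline{\cQ_j}\cap\cQ^\varepsilon$.
\item[(ii)] For each $z_0\in\cQ^\varepsilon$ there is an orthonormal coordinate
system in which, with $U=A^{d\beta}D_\beta u+B^du-g_d$,
\[
|(D_{x'}u,U)(z_0)-(D_{x'}u,U)(z)|\le N\Psi(|z_0-z|_p)
\quad\text{for all }z\in\cQ^\varepsilon .
\]
At a point of an interface, either one-sided limit may be taken.
\item[(iii)] If $(t,x),(s,x)\in\cQ^\varepsilon$ and $\rho=|t-s|^{1/2}$, then
$|u(t,x)-u(s,x)|\le N\rho\,\Psi(\rho)$.
\end{enumerate}
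Here $N$ depends only on $n$, $d$, $M$, $\nu$, $\Lambda$, $\varepsilon$,
$\gamma$, $R_0$, $L$, $\gamma_0$, $\omega_0$, and a bound for
$\int_0^1(\omega_A+\omega_B)(s)\,ds/s$.
\end{theorem}

The second result is \cite[Theorem 2.3]{DX}.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, suppose that $\omega_0(r)=Lr^\mu$ with $\mu\in(0,1]$, and
that $A,B,g\in C^{\delta/2,\delta}(\overline{\cQ_j})$ for all $j$, where
$0<\delta\le\mu/(1+\mu)$. Then {\rm(ii)} and {\rm(iii)} hold with $\Psi(\rho)$
replaced by $K_1\rho^{\delta'}$, where $\delta'=\min\{\delta,2\gamma_0-1\}$ and
\[
K_1=\|u\|_{L_1(\cQ)}+\|f\|_{L_\infty(\cQ)}
+\sum_{j=1}^M\|g\|_{C^{\delta/2,\delta}(\overline{\cQ_j})}.
\]
The constant $N$ now depends also on $\delta$ and on the piecewise H\"older norms
of $A$ and $B$.
\end{theorem}

\begin{remark}
We check that (ii) implies the estimate in \cite[Theorem 2.1]{DX}. That estimate
is written in terms of $\int_0^\rho\tilde\omega_\bullet(s)\,ds/s$, where
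\[
\tilde\omega_\bullet(s)=\sum_{i\ge1}\kappa^{i\gamma}
\bar\omega_\bullet(\min\{\kappa^{-i}s,1\}),\qquad
\bar\omega_\bullet(r)=\omega_\bullet(r)+2\omega_0(2r+R)+r^{2\gamma_0-1}.
\]
Here $\kappa\in(0,1/2)$ is fixed. For small $r$, the number $R=R(r)<1$ is defined
by $\int_0^Rs\,\omega_0'(2r+s)\,ds=3r/2$. Integration by parts gives
$r/R\le\frac23\omega_0(2r+R)$, so that $\omega_1(r)\le2\omega_0(2r+R)$. Also,
\[
\int_0^\rho\tilde\omega_\bullet(s)\,\frac{ds}s
\ge\int_0^1\Big(\sum_{i\ge1,\ \kappa^is<\rho}\kappa^{i\gamma}\Big)
\bar\omega_\bullet(s)\,\frac{ds}s
\ge\kappa^\gamma\,\Phi[\bar\omega_\bullet](\rho).
\]
Thus $\Psi$ is at most a constant times the right-hand side in \cite{DX},
provided that $\tilde\omega_A$ is read there as
$\tilde\omega_A+\tilde\omega_B$.

The term $\tilde\omega_B$ is missing from the statement in \cite{DX}, although it
arises in the proof \cite[Section 4.1]{DX}, and it cannot be omitted. Indeed,
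take $n=1$, $A=I$, $\hat B=C=0$, $f=g=0$, no interface, and
\[
b(x)=|x|(\log|x|)^{-2},\qquad B=Db,\qquad u=\exp(-b),\qquad |x|<1/2 .
\]
Then $B$ is Dini continuous and $Du+Bu=0$, but there is no coordinate system in
which $D_{x'}u$ is H\"older continuous at $x=0$. Similarly, our constant depends
on $\gamma$ and $\omega_A$, as does the one produced by the proof in \cite{DX};
see Lemma 4.5 there.
\end{remark}

\section{Preliminaries}\label{sec3}

\subsection{Notation and definitions}
We regard $a=(a^{\alpha\beta}_{ij})$ as a linear map on $\bR^{n\times d}$, with
transpose $a^*$. All pointwise norms are Euclidean. Let $\bA$ be the closed convex
set of those $a$ with $|a|\le\Lambda$ and $a\xi:\xi\ge\nu|\xi|^2$ for all $\xi$.
For an $\bA$-valued function $A$, put
\[
\cL_Au=-u_t+\Div(ADu),\qquad \cL_A^*u=u_t+\Div(A^*Du).
\]
For $Q=Q_r(z)$ we write $\lambda Q=Q_{\lambda r}(z)$.

For $a\in\bA$ and a unit vector $e\in\bR^d$, let $\Pi_e=e\otimes e$ and
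\[
T_{a,e}\xi=\xi(I-\Pi_e)+(a\xi)\Pi_e,\qquad\xi\in\bR^{n\times d}.
\]
If $e$ is the $x^d$ direction, then
$T_{a,e}Du=(D_{x'}u,a^{d\beta}D_\beta u)$. Since $a^{dd}$ is coercive, $T_{a,e}$
is invertible. Both $T_{a,e}$ and $T_{a,e}^{-1}$ are bounded Lipschitz functions
of $(a,e)$.

A \emph{laminate} in the direction $e$ is a measurable $\bA$-valued function
$\bar A$ of $x\cdot e$ alone. A \emph{profile} for $(\bar A,e)$ with \emph{slope}
$q\in\bR^{n\times d}$ is a Lipschitz function $\ell=\ell(x)$ such that
$T_{\bar A,e}D\ell=q$. If $e$ is the $x^d$ direction, the profiles with slope $q$
are
\[
\ell(x)=c+\sum_{\beta<d}q_\beta x^\beta+\int_0^{x^d}\bar A^{dd}(s)^{-1}
\Big(q_d-\sum_{\beta<d}\bar A^{d\beta}(s)q_\beta\Big)\,ds,\qquad c\in\bR^n .
\]
They satisfy $|D\ell|\le N|q|$ and $\cL_{\bar A}\ell=0$.

\begin{definition}
Let $A$ be $\bA$-valued and let $e$ be a measurable field of unit vectors. We
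call $(A,e)$ \emph{$\omega$-laminated} in an open set if, for each cylinder $Q$
of radius $r$ in that set, there are a constant unit vector $e_Q$ and a laminate
$A_Q$ in the direction $e_Q$ such that
\[
\fint_Q\big(|A-A_Q|+|e-e_Q|\big)\le\omega(r).
\]
\end{definition}

This property is preserved by reflection in time and by replacing $A$ with
$A^*$. We shall use moduli $\omega$ on $(0,1]$ for which
\begin{equation}\label{omega}
\omega(r)\ge r,\qquad r^{d+2}\omega(r)\text{ is nondecreasing},\qquad
\int_0^1\omega(s)\,\frac{ds}s\le\Theta<\infty .
\end{equation}
For such $\omega$ and $r\le1/2$,
\begin{equation}\label{doubling}
\omega(r)\le N\int_r^{2r}\omega(s)\,\frac{ds}s\le N\Theta .
\end{equation}

\subsection{Some auxiliary estimates}
We begin with the geometry of the interfaces.

\begin{lemma}\label{geometry}
Let $h_1\le\dots\le h_l$ satisfy \eqref{graphs} for $-4<t<0$ and $|x'|<2$. There
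is a field $e$ of unit vectors on $\bR^{d+1}$ such that
\begin{equation}\label{emod}
|e(z_1)-e(z_2)|\le N\omega_1(|z_1-z_2|_p)
\end{equation}
and the following holds. If $Q=Q_r(z_0)\subset Q_1$ and $\hat a$ is constant in
each layer, then there is a function $\bar a$ of $x\cdot e(z_0)$ with
$\fint_Q|\hat a-\bar a|\le N\hat\omega(r)\sup|\hat a|$. Here $N=N(d,l,L)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the graphs over $\{-4<t<0,\ |x'|<1\}$. Take
$z_1,z_2\in\Sigma$ on the graphs of $h_i$ and $h_j$, where $i\le j$, and let
$r=|z_1-z_2|_p$. If $r\le1$, the function
\[
\varphi(y')=h_j(t_2,x_2'+y')-h_i(t_1,x_1'+y'),\qquad|y'|\le1,
\]
satisfies $\varphi(0)\le r$ and $\varphi\ge-2Lr$. Moving a distance $R\le1$ in
the direction of $-D\varphi(0)$, we find that
$-2Lr\le r-R|D\varphi(0)|+2R\omega_0(R)$. Therefore
\[
|D_{x'}h_j(t_2,x_2')-D_{x'}h_i(t_1,x_1')|=|D\varphi(0)|\le N\omega_1(r).
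\]
For $r>1$ this bound is trivial. So the slopes $D_{x'}h_j$ define a function
$\pi$ on $\Sigma$ with modulus of continuity $N\omega_1$. Since $\omega_1$ is
subadditive, McShane's formula
$\pi_\alpha(z)=\inf_{\bar z\in\Sigma}\{\pi_\alpha(\bar z)+N\omega_1(|z-\bar z|_p)\}$
extends each component of $\pi$ to $\bR^{d+1}$ with the same modulus. If $l=0$,
take $\pi=0$. The field $e=(-\pi,1)/\sqrt{1+|\pi|^2}$ satisfies \eqref{emod}.

Let $\chi_j$ be the indicator function of $\{x^d>h_j(t,x')\}$. If the graph of
$h_j$ misses $Q$, then $\chi_j$ is constant in $Q$. Otherwise the graph contains a
point $z_1\in Q$. Its part above $\{t=t_1,\ |x'-x_0'|<r\}$ lies within distance
$Nr$ of $z_0$, so that $|D_{x'}h_j-\pi(z_0)|\le N\omega_1(r)$ on this set. Hence,
in $Q$,
\[
|h_j(t,x')-x_1^d-\pi(z_0)\cdot(x'-x_1')|
\le Lr^{2\gamma_0}+Nr\omega_1(r)\le Nr\hat\omega(r).
\]
Thus $\chi_j$ agrees in $Q$ with the indicator function of
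$\{(x-x_1)\cdot e(z_0)>0\}$, except on a set of measure at most
$N\hat\omega(r)|Q|$. It remains to write $\hat a=c_0+\sum_jc_j\chi_j$ with
$|c_j|\le2\sup|\hat a|$.
\end{proof}

In the rest of this section, $N$ depends only on $n,d,\nu,\Lambda$ unless we say
otherwise. The next lemma compares profiles of different laminates.

\begin{lemma}\label{profiles}
Let $\ell_1$ and $\ell_2$ be profiles for $(\bar A_1,e_1)$ and $(\bar A_2,e_2)$
with the same slope $q$ and the same value at $x_0$. Then
\[
\sup_{B_r(x_0)}|\ell_1-\ell_2|\le Nr|q|\,\sigma,\qquad
\sigma=|e_1-e_2|+\fint_{B_{2r}(x_0)}|\bar A_1-\bar A_2|.
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and that $e_1$ is the $x^d$ direction. Let
$\psi=\ell_1-\ell_2$ and $Z=\{|x'|<r,\ |x^d|<r\}$, so that
$B_r\subset Z\subset B_{2r}$. Since $D\ell_i=T_{\bar A_i,e_i}^{-1}q$, we have
$\fint_Z|D\psi|\le N|q|\sigma$. Since
$D\ell_i(I-\Pi_{e_i})=q(I-\Pi_{e_i})$, we also have
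$|D_{x'}\psi|\le N|q||e_1-e_2|$ almost everywhere. In $Z$, the function $\psi$
differs from its average in $x'$ by at most $2r\|D_{x'}\psi\|_{L_\infty}$, and the
oscillation of that average is at most $2r\fint_Z|D_d\psi|$. The lemma follows.
\end{proof}

We now record Caccioppoli's inequality with an $L_1$ norm on the right.

\begin{lemma}\label{cacc}
Let $A$ be $\bA$-valued, and let $w\in\cH^1_2(Q_1)$ satisfy $\cL_Aw=\Div F+f$
with $|f|\le\Lambda|Dw|+f_0$. Then, for $\tau\in(0,1)$,
\[
\|Dw\|_{L_2(Q_\tau)}\le N(\tau)\big(\|w\|_{L_1(Q_1)}+\|F\|_{L_2(Q_1)}
+\|f_0\|_{L_2(Q_1)}\big),
\]
and $\|w\|_{L_2(Q_\tau)}$ obeys the same bound.
\end{lemma}

\begin{proof}
Let $0\le\zeta\le1$ be a smooth function that equals $1$ in $Q_\tau$ and vanishes
near the parabolic boundary of $Q_1$. Put $m=(d+4)/2$, $s=2+4/d$, and
$X=\|\zeta^{m-1}w\|_{L_2}$. Testing with $\zeta^{2m}w$ and using the parabolic
Sobolev inequality, we get
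\[
\|\zeta^mDw\|_{L_2}+\|\zeta^mw\|_{L_s}\le N(X+\|F\|_{L_2}+\|f_0\|_{L_2}).
\]
Since $\frac12=(1-\frac1m)\frac1s+\frac1m$, H\"older's inequality gives
$X\le\|\zeta^mw\|_{L_s}^{1-1/m}\|w\|_{L_1}^{1/m}$. By Young's inequality,
$X\le N(\|w\|_{L_1}+\|F\|_{L_2}+\|f_0\|_{L_2})$, and both bounds follow.
\end{proof}

Solutions for a laminate are approximated by profiles to second order.

\begin{lemma}\label{laminate}
Let $\bar A$ be a laminate in the direction $e$, and let $h\in\cH^1_2(Q_1)$
satisfy $\cL_{\bar A}h=0$ and $\|h\|_{L_1(Q_1)}\le1$. Then $|h|+|Dh|\le N$ in
$Q_{1/2}$. Moreover, for each $z_0\in\overline{Q_{1/2}}$ there is a profile $\ell$
for $(\bar A,e)$, with slope $q$, such that
\[
|\ell(x_0)|+|q|\le N,\qquad
|h(z)-\ell(x)|\le N|z-z_0|_p^2\quad\text{for }z\in Q_{1/2}.
\]
\end{lemma}

\begin{proof}
Let $e$ be the $x^d$ direction and $H=\bar A^{d\beta}D_\beta h$. It suffices to
show that $h$ and $W=(D_{x'}h,H)$ are bounded and Lipschitz in $(t,x)$ on
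$Q_{1/2}$, with norms at most $N$. Indeed, we then take the profile with slope
$W(z_0)$ and value $h(z_0)$ at $x_0$, and use $|h_t|\le N$ and
$|D(h-\ell)|\le N|W-W(z_0)|$.

Let $\partial$ stand for any derivative, of any order, in $(t,x')$. After
mollifying in these variables (over past times only) and shrinking the cylinder
slightly, we may assume that every $\partial h$ is a solution in $\cH^1_2$. The
bounds below do not depend on the mollification. Let $\zeta$ be a cutoff function
as in the previous proof. Testing the equation for $h$ with $\zeta^4h_t$, and the
equation for $h_t$ with $\zeta^6h_t$, gives
\[
\|\zeta^2h_t\|_{L_2}^2\le N\|\zeta Dh\|_{L_2}
\big(\|\zeta^3Dh_t\|_{L_2}+\|\zeta^2h_t\|_{L_2}\big),\qquad
\|\zeta^3Dh_t\|_{L_2}\le N\|\zeta^2h_t\|_{L_2}.
\]
Hence $\|\zeta^2h_t\|_{L_2}\le N\|\zeta Dh\|_{L_2}$. By this inequality, Lemma
\ref{cacc}, and induction, every $\partial h$ and $\partial Dh$ is bounded in
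$L_2(Q_{3/4})$, by a constant that depends also on the order of $\partial$. The
equation reads
\begin{equation}\label{DdH}
D_dH=h_t-\sum_{\alpha<d}\bar A^{\alpha\beta}D_\beta D_\alpha h .
\end{equation}
So for $\varphi=h$ and for $\varphi=H$, all $\partial\varphi$ and
$D_d\partial\varphi$ are bounded in $L_2(Q_{3/4})$. Sobolev's inequality, applied
in $x^d$ and then in $(t,x')$, bounds all $\partial h$ and $\partial H$ in
$L_\infty(Q_{1/2})$. Then $\partial Dh=T_{\bar A,e}^{-1}\partial W$ is bounded as
well, and so is $D_dH$ by \eqref{DdH}. This proves the claim.
\end{proof}

The last lemma passes from homogeneous to inhomogeneous systems. Let $A$ be an
$\bA$-valued function on $\bR^{d+1}$. We say that $A$ has the \emph{Lipschitz
property} with constant $N_*$ if
\begin{equation}\label{Lip}
\|w\|_{L_\infty(\frac12Q)}+r\|Dw\|_{L_\infty(\frac12Q)}\le N_*\fint_Q|w|
\end{equation}
whenever $Q\subset Q_2$ is a cylinder of radius $r$ and $w\in\cH^1_2(Q)$ satisfies
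$\cL_Aw=0$. By Lemma \ref{laminate} and scaling, laminates have this property.

For $F,f\in L_2(Q_1)$, extended by zero, let $S_A(F,f)$ be the $\cH^1_2$ solution
of $\cL_Av=\Div F+f$ in $(-\infty,0)\times\bR^d$ that vanishes for $t<-1$. The
reflection $t\mapsto-1-t$ maps $Q_1$ onto itself. It turns the adjoint problem,
with zero data at $t=0$, into a problem of the same form with coefficient
$A^*(-1-t,x)$.

\begin{lemma}\label{potential}
Suppose that $A$ has the Lipschitz property, and let $v=S_A(F,f)$. Put
$\rho_k=2^{1-k}$ and
\[
\sigma_k(z)=\Big(\fint_{Q_{\rho_k}(z)}|F|^2+\rho_k^2|f|^2\Big)^{1/2}.
\]
Then, for almost every $z\in Q_1$,
\[
|v(z)|\le N\sum_{k\ge0}\rho_k\sigma_k(z),\qquad
|Dv(z)|\le N\sum_{k\ge0}\sigma_k(z),
\]
where $N$ depends also on $N_*$. In particular, if $F=0$, then
$|v|+|Dv|\le N\|f\|_{L_\infty}$ in $Q_1$.
\end{lemma}

\begin{proof}
Fix a Lebesgue point $z_0\in Q_1$ of $v$ and $Dv$ and an integer $m\ge1$, and
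write $Q^k=Q_{\rho_k}(z_0)$. For $t<t_0$ the data vanish outside $Q^0$. So
$v=v_0+\dots+v_m$ for $t<t_0$, where $v_k$ is the solution with the data
restricted to $Q^k\setminus Q^{k+1}$ if $k<m$, and to $Q^m$ if $k=m$. Since $v_k$
vanishes for $t<t_0-\rho_k^2$, the energy inequality gives
\[
\fint_{Q^k}\big(\rho_k^{-2}|v_k|^2+|Dv_k|^2\big)\le N\sigma_k(z_0)^2 .
\]
For $k<m$ we have $\cL_Av_k=0$ in $Q^{k+1}$, and \eqref{Lip} bounds
$\rho_k^{-1}|v_k|+|Dv_k|$ by $N\sigma_k(z_0)$ in $Q^{k+2}\supset Q^{m+1}$. Thus
\[
\fint_{Q^{m+1}}\big(\rho_k^{-1}|v_k|+|Dv_k|\big)\le N\sigma_k(z_0)
\qquad\text{for all }k\le m .
\]
Sum over $k$ and let $m\to\infty$.
\end{proof}

\begin{corollary}\label{L1}
If $\bar A$ is a laminate, then
$\|S_{\bar A}(F,f)\|_{L_1(Q_1)}\le N(\|F\|_{L_1}+\|f\|_{L_1})$.
\end{corollary}

\begin{proof}
Let $v=S_{\bar A}(F,f)$, and let $|\psi|\le1$ be supported in $Q_1$. Solve
$\cL_{\bar A}^*\phi=\psi$ with $\phi=0$ at $t=0$. As $\bar A^*$ is a laminate,
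Lemma \ref{potential} gives $|\phi|+|D\phi|\le N$ in $Q_1$. Now use
$\int v\cdot\psi=\int(f\cdot\phi-F:D\phi)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We first reduce the theorem to a proposition about $\omega$-laminated
coefficients. We then prove a one-step decay lemma and iterate it, which gives the
proposition for solutions in $\cH^1_2$. Finally, a duality argument shows that
every solution with integrable gradient is locally of this kind.

\subsection{Simplified problem}

\begin{prop}\label{prop}
Let $\gamma\in(0,1)$, and let $(A,e)$ be $\omega$-laminated in $Q_1$, where
$\omega$ satisfies \eqref{omega}. Suppose that $\|u\|_{L_1(Q_1)}\le1$,
$Du\in L_1(Q_1)$, and
\begin{equation}\label{model}
\cL_Au=f\quad\text{in }Q_1,\qquad|f|\le\Lambda|Du| .
\end{equation}
Then $u$ and $V=T_{A,e}Du$ have continuous representatives in $Q_{1/2}$, and
$|u|+|V|\le N$ there. For $z_1,z_2\in Q_{1/2}$ and $\rho=|z_1-z_2|_p$,
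\begin{equation}\label{conclusion}
|V(z_1)-V(z_2)|\le N\Phi[\omega](\rho),\qquad
|u(z_1)-u(z_2)|\le N|x_1-x_2|+N\rho\,\Phi[\omega](\rho).
\end{equation}
Here $N=N(n,d,\nu,\Lambda,\gamma,\Theta)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Proposition \ref{prop}]
We may suppose that $K>0$.

\emph{Step 1. Localization.} Let $R=\frac12\min\{R_0,\varepsilon\}$. Given
$z_0\in\cQ^\varepsilon$, put $\bar z=(\min\{0,t_0+R^2/16\},x_0)$. Then
$Q_{2R}(\bar z)\subset\cQ$, and $Q_{R/2}(\bar z)$ contains every $z\in\cQ$ with
$|z-z_0|_p<R/4$. For pairs of points at distance at least $R/4$, the estimates
follow from the bound $|u|+|Du|\le NK$ and \eqref{Phi}. So it is enough to work in
$Q_{R/2}(\bar z)$.

We move $Q_{2R}(\bar z)$ to $Q_2$ by a translation, a rotation, and a parabolic
dilation, so that the interfaces become graphs. The dilation preserves
\eqref{graphs}, and
$\Phi[\omega(R\,\cdot)](\rho/R)\le\Phi[\omega](\rho)$ for every $\omega$. Hence it
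suffices to prove the assertions in $Q_{1/2}$, with $\omega_A,\omega_B,\omega_g$
now defined by the supremum over cylinders in $Q_1$. A cylinder of radius $r$ in
$Q_1$ lies in another one of any given radius $s\in[r,1]$. Therefore
$r^{d+2}\omega_A(r)$ is nondecreasing, and the same holds for $B$ and $g$.

\emph{Step 2. Removal of the lower-order terms.} Add a space variable $x^0$ and
one component, and set $\tilde u=\exp(x^0)\,(u,K)$. Then $D_0\tilde u=\tilde u$.
For $1\le\alpha,\beta\le d$, define
\[
\tilde A^{\alpha\beta}=\begin{pmatrix}A^{\alpha\beta}&0\\0&\delta_{\alpha\beta}\end{pmatrix},
\quad
\tilde A^{\alpha0}=\begin{pmatrix}B^\alpha&-g_\alpha/K\\0&0\end{pmatrix},
\quad\tilde A^{0\beta}=0,\quad\tilde A^{00}=\lambda I .
\]
If $\lambda=\lambda(n,d,\nu,\Lambda)$ is large, then $\tilde A$ takes values in a
class $\bA$ whose constants depend only on $n,d,\nu,\Lambda$. By \eqref{system},
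\[
\cL_{\tilde A}\tilde u=\exp(x^0)\,(f-\hat B^\alpha D_\alpha u-Cu,\,0)+\lambda\tilde u .
\]
The right-hand side is bounded by $N|D\tilde u|$, because $|f|\le K$ and
$\tilde u=D_0\tilde u$.

Let $e$ be the field from Lemma \ref{geometry} and $\tilde e=(0,e)$. A cylinder in
the unit cylinder of the enlarged space projects onto a cylinder $Q\subset Q_1$ of
the same radius $r$. For a nonnegative function of $(t,x)$, the average over the
first is at most $N$ times the average over $Q$. In the mean over $Q$, the
function $\tilde A$ is within $N(\omega_A+\omega_B+\omega_g/K)(r)$ of a function
$\hat a$ that is constant in each layer. Projecting onto the convex set $\bA$ does
not increase the distance to $\tilde A$. So we may take $\hat a$ to be
$\bA$-valued, apply Lemma \ref{geometry}, and project once more. Together with
\eqref{emod}, this shows that $(\tilde A,\tilde e)$ is $\omega$-laminated with
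\[
\omega=N(\omega_A+\omega_B+\omega_g/K+\hat\omega).
\]
This modulus satisfies \eqref{omega}, with $\Theta$ independent of $u$, $f$, and
$g$. Also $K\Phi[\omega]\le N\Psi$.

\emph{Step 3. Conclusion.} For a unit vector $b\in\bR^d$, let
\[
V_b=Du\,(I-\Pi_b)+(ADu+Bu-g)\Pi_b,\qquad V(z)=V_{e(z)}(z).
\]
In coordinates in which $b$ is the $x^d$ direction, $V_b$ is $(D_{x'}u,U)$. The
matrix $T_{\tilde A,\tilde e}D\tilde u$ contains $\exp(x^0)V$ as a block. We apply
Proposition \ref{prop} to $\tilde u/(NK)$ and set $x^0=0$. It follows that $u$ and
$V$ are continuous and bounded by $NK$ in $Q_{1/2}$, and that they satisfy
\eqref{conclusion} with $N|x_1-x_2|$ replaced by $NK|x_1-x_2|$ and $\Phi[\omega]$
replaced by $\Psi$. Since $\Psi\le NK$ and
\begin{equation}\label{Du}
Du=T_{A,e}^{-1}\big(V-(Bu-g)\Pi_e\big),
\end{equation}
we obtain (iii) and the bounds in (i).

By \eqref{Du}, the rest of (i) follows once $A$, $B$, and $g$ are known to be
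continuous up to the boundary of each layer $\Omega$. The graphs are strictly
ordered and Lipschitz for the parabolic distance. So, for $z$ in a compact subset
of $\overline\Omega\cap Q_1$, there is $c>0$ such that
$|\Omega\cap Q_r(z)|\ge c|Q_r|$ for $r\le c$. The averages of $A$ over
$\Omega\cap Q_{2^{-k}}(z)$ are continuous in $z$, and for large $k$ consecutive
ones differ by at most $Nc^{-1}\omega_A(2^{-k})$. Hence they converge uniformly,
and the limit is a continuous representative of $A$. The same applies to $B$ and
$g$. The number $c$ is not used in any estimate.

To prove (ii), take $e(z_0)$ as the $x^d$ direction and let $\rho=|z-z_0|_p$. By
\eqref{emod},
\[
|V_{e(z_0)}(z)-V_{e(z_0)}(z_0)|
\le|V(z)-V(z_0)|+NK|e(z)-e(z_0)|\le N\Psi(\rho)+NK\omega_1(\rho).
\]
By concavity, $\omega_1(\rho)\le\int_0^\rho\omega_1(s)\,ds/s\le\Phi[\hat\omega](\rho)$.
This completes the proof.
\end{proof}

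\subsection{The decay lemma}
In this subsection and the next, we work under the hypotheses of Proposition
\ref{prop} and assume in addition that
\begin{equation}\label{energy}
u,Du\in L_{2,\mathrm{loc}}(Q_1).
\end{equation}
By a \emph{$Q$-profile} we mean a profile for $(A_{2Q},e_{2Q})$.

\begin{lemma}\label{step}
There are $\theta\in(0,1/16]$ and $N_1$, depending only on
$n,d,\nu,\Lambda,\gamma,\Theta$, with the following property. Let
$Q=Q_r(z_1)$ and $Q_+=Q_{\theta r}(z_2)$, where $z_1\in Q_{1/2}$, $r\le1/8$,
$t_2\le t_1$, and $|z_1-z_2|_p\le r/8$. Let $\ell$ be a $Q$-profile with slope $q$,
and put
\[
E=\frac1r\fint_Q|u-\ell|,\qquad\eta=\omega(2r).
\]
Then
\begin{equation}\label{a}
\Big(\fint_{\frac12Q}|Du-D\ell|^2\Big)^{1/2}\le N_1(E+\eta^{1/2}|q|),
\end{equation}
and there is a $Q_+$-profile $\ell_+$, with slope $q_+$, such that
\begin{align}
\frac1{\theta r}\fint_{Q_+}|u-\ell_+|&\le\theta^\gamma E+N_1\eta\,(E+|q|),\label{b}\\
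|q_+-q|+r^{-1}\sup_{Q_+}|\ell_+-\ell|&\le N_1(E+\eta|q|).\label{c}
\end{align}
\end{lemma}

\begin{proof}
Replace $u$ by $r^{-1}u(t_1+r^2t,x_1+rx)$, and $\ell$ likewise. Then $Q$ becomes
the unit cylinder, $E$ and $q$ are unchanged, and $|f|\le\Lambda r|Du|$. By
\eqref{omega} and \eqref{doubling}, $r\le\eta\le N$. The laminate $\bar A=A_{2Q}$
satisfies
\[
\|A-\bar A\|_{L_1(Q)}+\|A-\bar A\|_{L_2(Q)}^2\le N\eta .
\]
Since $\cL_{\bar A}\ell=0$, the function $w=u-\ell$ solves both of the systems
\begin{equation}\label{two}
\cL_Aw=\Div\big((\bar A-A)D\ell\big)+f,\qquad
\cL_{\bar A}w=\Div\big((\bar A-A)Du\big)+f .
\end{equation}

\emph{Step 1. The size of the error.} We have $|f|\le\Lambda|Dw|+N\eta|q|$. Lemma
\ref{cacc}, applied to the first system, gives \eqref{a}. Let $F=(\bar A-A)Du$.
Then $|F|+|f|\le N(|A-\bar A|+r)(|Dw|+|q|)$. By the Cauchy--Schwarz inequality and
\eqref{a},
\begin{equation}\label{key}
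J:=\int_{\frac12Q}(|F|+|f|)
\le N\eta^{1/2}\|Dw\|_{L_2(\frac12Q)}+N\eta|q|
\le N(\eta^{1/2}E+\eta|q|).
\end{equation}

\emph{Step 2. Improvement of the profile.} Let
$v=S_{\bar A}(F\chi_{\frac12Q},f\chi_{\frac12Q})$. By Corollary \ref{L1},
$\|v\|_{L_1(Q)}\le NJ$. By the second system in \eqref{two}, $h=w-v$ satisfies
$\cL_{\bar A}h=0$ in $\frac12Q$, and $\|h\|_{L_1(Q)}\le N(E+J)$. Since
$Q_+\subset\frac14Q$, Lemma \ref{laminate} provides a $Q$-profile $\ell_*$, with
slope $q_*$, such that
\begin{equation}\label{star}
|q_*|+\sup_Q|\ell_*|\le N(E+J)\le N(E+\eta|q|)
\end{equation}
and $|h-\ell_*|\le N\theta^2(E+J)$ in $Q_+$. Consequently,
\[
\frac1\theta\fint_{Q_+}|u-\ell-\ell_*|\le N_0\theta E+N\theta^{-d-3}J,
\]
where $N_0$ does not depend on $\theta$. We fix $\theta$ so that
$N_0\theta\le\theta^\gamma/2$. From now on, $N$ may depend on $\theta$.

\emph{Step 3. Change of laminate.} Let $\ell_+$ be the $Q_+$-profile with slope
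$q_+=q+q_*$ that agrees with $\ell+\ell_*$ at $x_2$. Since $2Q_+\subset2Q$,
comparison with $(A,e)$ and \eqref{omega} give
\[
\fint_{2Q_+}\big(|A_{2Q}-A_{2Q_+}|+|e_{2Q}-e_{2Q_+}|\big)
\le N\omega(2r)+\omega(2\theta r)\le N\eta .
\]
By Lemma \ref{profiles} and \eqref{star}, we have in $Q_+$
\[
|\ell_+-\ell-\ell_*|\le N\eta|q_+|\le N\eta(E+|q|).
\]
This and \eqref{star} prove \eqref{c}. In view of \eqref{key}, we also get
\[
\frac1\theta\fint_{Q_+}|u-\ell_+|
\le\tfrac12\theta^\gamma E+N\eta^{1/2}E+N\eta(E+|q|).
\]
By Young's inequality, $N\eta^{1/2}\le\frac12\theta^\gamma+N'\eta$, and \eqref{b}
follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop} under \eqref{energy}}\label{sub43}
Write $\Phi=\Phi[\omega]$, $r_k=\theta^k/8$, and $\eta_k=\omega(2r_k)$. By
\eqref{doubling}, $\sum_k\eta_k\le N$. A \emph{chain} is a sequence of points
$z^k=(t^k,x^{(k)})\in Q_{1/2}$, $k\ge0$, with $t^{k+1}\le t^k$ and
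$|z^{k+1}-z^k|_p\le r_k/8$. Put $Q^k=Q_{r_k}(z^k)$. Starting from $\ell_0=0$,
Lemma \ref{step} produces $Q^k$-profiles $\ell_k$ with slopes $q_k$, and $\ell_k$
depends only on $z^0,\dots,z^k$. Let $E_k=r_k^{-1}\fint_{Q^k}|u-\ell_k|$, so that
$E_0\le N$.

\emph{Step 1. Estimates along a chain.} Let
$Y_k=|q_k|+N_1(1-\theta^\gamma)^{-1}E_k$. By \eqref{b} and \eqref{c},
$Y_{k+1}\le(1+N\eta_k)Y_k$. Hence $Y_k\le N$ for all $k$. Now \eqref{b} becomes
$E_{k+1}\le\theta^\gamma E_k+N\eta_k$, and therefore
\[
E_k\le N\theta^{\gamma k}+N\sum_{j<k}\theta^{\gamma(k-j)}\eta_j .
\]
Summing, and using \eqref{doubling} and \eqref{Phi}, we obtain for every $m\ge0$
\begin{equation}\label{tail}
\sum_{k\ge m}(E_k+\eta_k)
\le Nr_m^\gamma+N\sum_{j\ge0}\min\{1,(r_m/r_j)^\gamma\}\,\eta_j\le N\Phi(r_m).
\end{equation}

\emph{Step 2. The limit of a chain.} Suppose that $z^k=z$ for all $k>m$, where
$z=(t,x)$ is a Lebesgue point of $u$ and $V$. We have
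\[
V-q_k=T_{A,e}(Du-D\ell_k)+\big(T_{A,e}-T_{A_{2Q^k},e_{2Q^k}}\big)D\ell_k .
\]
By \eqref{a}, the mean of $|V-q_k|$ over $\frac12Q^k$ is at most
$N(E_k+\eta_k^{1/2})$, which tends to zero. Thus $q_k\to V(z)$. Also
$\ell_k(x)\to u(z)$, since $\fint_{Q^k}|u-\ell_k(x)|\le r_kE_k+Nr_k|q_k|$ for
$k>m$. Summing \eqref{c} over $k\ge m$ and using \eqref{tail}, we get
\begin{equation}\label{limit}
|V(z)-q_m|+r_m^{-1}|u(z)-\ell_m(x)|\le N\Phi(r_m).
\end{equation}
For the constant chain and $m=0$, this gives $|u(z)|+|V(z)|\le N$.

\emph{Step 3. Two points.} Let $z_1,z_2\in Q_{1/2}$ be distinct Lebesgue points
with $t_2\le t_1$, and let $\rho=|z_1-z_2|_p$. If $\rho>r_0/8$, then
\eqref{conclusion} follows from the bound just proved and \eqref{Phi}. Otherwise
choose $m$ with $r_{m+1}<8\rho\le r_m$. Consider the chain that stays at $z_1$, and
the chain that equals $z_1$ for $k\le m$ and $z_2$ for $k>m$. They have the same
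$\ell_m$ and $q_m$. Applying \eqref{limit} to both, we find that
\[
|V(z_1)-V(z_2)|\le N\Phi(r_m),\qquad
|u(z_1)-u(z_2)|\le N|x_1-x_2|+Nr_m\Phi(r_m).
\]
Since $r_m\le N\rho$, this is \eqref{conclusion}, by \eqref{Phi}. The Lebesgue
points have full measure and $\Phi(0+)=0$, so $u$ and $V$ have continuous
representatives that satisfy \eqref{conclusion} everywhere. \qed

\subsection{Solutions with integrable gradient}
It remains to show that \eqref{energy} always holds. Only a qualitative statement
is needed, and this subsection can be skipped if $p\ge2$ in Theorem \ref{thm1}. We
claim that
\begin{equation}\label{boot}
Du\in L_{p,\mathrm{loc}}\ \Longrightarrow\ Du\in L_{s,\mathrm{loc}}
\qquad\text{if }1\le p<s\le2\ \text{ and }\ \frac1p-\frac1s<\frac1{d+2}.
\end{equation}
Finitely many applications of \eqref{boot} give $Du\in L_{2,\mathrm{loc}}$. By the
equation, smooth spatial averages of $u$ are locally bounded in $t$. Poincar\'e's
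inequality then gives $u\in L_{2,\mathrm{loc}}$.

The claim is local. After a translation and a dilation, we may assume that
\eqref{model} holds, $(A,e)$ is laminated with modulus $\omega(\lambda\,\cdot)$ for
some small $\lambda$, and $Du\in L_p$, all in $(-4,4)\times B_2$. We must show that
$Du\in L_s(\mathcal O)$ for every open set $\mathcal O\Subset Q_1$. Extend $A$ to
$\bR^{d+1}$ by a constant in $\bA$. The coefficient $A^*(-1-t,x)$ is laminated in
$Q_2$ with the same modulus. If a cylinder of radius $\rho$ in $Q_2$ is rescaled to
unit size, we can use the modulus $\omega(\lambda\rho r)+r$, which satisfies
\eqref{omega} with $\Theta+1$. By Subsection \ref{sub43}, $A^*(-1-t,x)$ therefore
has the Lipschitz property.

Let $\zeta\in C_0^\infty(Q_1)$ equal $1$ near $\overline{\mathcal O}$. For
$G\in C_0^\infty(\mathcal O)$, solve $\cL_A^*\phi=\Div G$ with $\phi=0$ at $t=0$.
We use Lemma \ref{potential} three times, with time reversed. Below, $p'$ and $s'$
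are the conjugate exponents, and the constants do not depend on $G$ but may depend
on $p$, $s$, $\zeta$, $\mathcal O$, and $u$.

First, regarding $\Div G$ as a bounded function, we see that $\phi$ and $D\phi$
are bounded in $Q_1$. Next, we take $F=G$ and $f=0$. On the support of
$(\zeta_t,D\zeta)$, only a bounded number of the $\sigma_k$ are nonzero, so that
\begin{equation}\label{off}
|\phi|+|D\phi|\le N\|G\|_{L_2}\le N\|G\|_{L_{s'}}\quad\text{there}.
\end{equation}
Finally, $\sigma_k^2$ is the convolution of $|G|^2$ with the normalized indicator
function of a cylinder of radius $\rho_k$. Since $2\le s'<p'$, Young's convolution
inequality gives
\begin{equation}\label{young}
\|\phi\|_{L_{p'}(Q_1)}\le N\sum_k\rho_k\|\sigma_k\|_{L_{p'}}
\le N\sum_k\rho_k^{1-(d+2)(1/p-1/s)}\|G\|_{L_{s'}}\le N\|G\|_{L_{s'}} .
\end{equation}

We now integrate $\partial_t(\zeta u\cdot\phi)$ over $Q_1$ and use the two
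equations. The terms $\zeta ADu:D\phi$ cancel, and we are left with
\[
\int G:Du=\int\Big(\zeta_t\,u\cdot\phi-ADu:(\phi\otimes D\zeta)
+A^*D\phi:(u\otimes D\zeta)-\zeta f\cdot\phi\Big).
\]
To justify this, do the computation for the space-time mollifications of $u$ and
$\phi$. Each term is then the product of a factor that converges in $L_1$ and a
factor that converges boundedly almost everywhere. The first three terms on the
right are estimated by \eqref{off}. The last one is estimated by \eqref{young},
since $|f|\le\Lambda|Du|\in L_p$. Hence $|\int G:Du|\le N\|G\|_{L_{s'}}$, which
proves \eqref{boot}. This completes the proofs of Proposition \ref{prop} and
Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Taking $R=r^{1/(1+\mu)}$ in the definition of $\omega_1$, we get
$\omega_1(r)\le Nr^{\mu/(1+\mu)}$ for $r\le1$. Hence
\[
\omega_A(r)+\omega_B(r)+\hat\omega(r)\le Nr^{\delta'},\qquad
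\omega_g(r)\le NK_1r^{\delta'},\qquad K\le NK_1 .
\]
Choose $\gamma\in(\delta',1)$. Then
$\int_0^1\min\{1,(\rho/s)^\gamma\}s^{\delta'-1}\,ds\le N\rho^{\delta'}$, and so
$\Psi(\rho)\le NK_1\rho^{\delta'}$. The theorem now follows from Theorem
\ref{thm1}. In particular, (iii) shows that $u$ is $C^{(1+\delta')/2}$ in time.
\qed

\end{document}
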